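\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathcal{T}}
\newcommand\K{\mathcal{K}}
\newcommand\V{\mathcal{V}}
\newcommand\hp{\widehat{\pi}}
\newcommand\tri{\triangleright}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On the strength of ternary algebras in knot theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two links have isomorphic ternary algebras. For Niebrzydowski's algebra of an unoriented link, and for the fundamental tribracket of an oriented link, this happens exactly when the links differ by replacing split or connected summands with their reversed mirror images. The numbers of colorings by finite ternary algebras give the same classification. For Niebrzydowski's original oriented algebra, we obtain the classification of links with nonzero Alexander polynomial, and of all links up to the orientations of components.
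\end{abstract}

\maketitle

\section{Introduction}
Niebrzydowski \cite{Nie14} assigned algebras $\T^{ch}(L)$ and $\T(L)$ with ternary operations to unoriented and oriented link diagrams, and proved that their isomorphism classes are link invariants. Dropping one axiom from the oriented version gives the algebra $\K(L)$, now called the fundamental tribracket \cite{Nie17,NOO,Nik}. We prove the converse of the invariance theorem, in the exact form in which it is true. Each of $\T^{ch}(L)$ and $\K(L)$ carries the same information as the link group with its set of meridians. It determines the link up to reflections of summands, and nothing more. The numbers of colorings by finite algebras already contain all of this information. In particular, ternary colorings recognize every prime link up to reflection, but cannot tell the granny knot from the square knot. For $\T(L)$ we obtain the analogous result when the Alexander polynomial is nonzero. For other links, we leave open how $\T(L)$ depends on the orientations of the components.

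The closest results concern binary operations. Ishikawa and Tanaka \cite{IT} reduced biquandle colorings to quandle colorings. Darn\'e \cite{Dar} showed that the numbers of quandle colorings of a link are equivalent to its profinite peripheral system. Biswas and Singh \cite{BS}, using Xu's rigidity theorem for hyperbolic manifolds \cite{Xu26}, showed that this system determines a knot up to reversed mirror image. Ternary colorings do not see the peripheral subgroups, so we need a rigidity theorem in which only the meridians are marked, and we prove it for all links. As a by-product, finite quandles classify all links up to reversed mirror images of split components, as conjectured in \cite{CESY} for knots and in \cite{Dar} for links.

We state the results for unoriented diagrams first, and then for oriented ones. The fourth section shows that the algebras depend only on the group and its meridians. In the fifth, we recover the meridians from finite colorings, and in the sixth we recover the link. The statements about finite colorings rely on the preprint \cite{Xu26}; the classification up to isomorphism does not.

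\section{Unoriented case}
Links are tame and nonempty, they lie in $\mathbb{S}^3$, and their components are not ordered. We write $E(L)$ for the exterior of $L$, and $\pi(L)$ for its fundamental group.

To name the regions at a crossing of either sign, we orient the diagram. Let $a$ be the region on the left of both strands, and $c$ the region on the right of both. Let $b$ be separated from $a$ by the over-strand, and let $d$ be the fourth region. The Wirtinger relation is $p'=qpq^{-1}$, where $q$ is the over-arc, $p$ is the arc between $b$ and $c$, and $p'$ is the arc between $a$ and $d$. A {\it meridian} is a conjugate of a Wirtinger generator, so meridians are oriented. Since the plane is simply connected, the Wirtinger relations give the following standard fact.
\begin{enumerate}
\item[(W)] If $\pi(L)$ acts on a set, then any label of the unbounded region by a point of this set extends uniquely to all regions, so that the generator of each arc takes the label on its right to the label on its left.
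\end{enumerate}

We will use two identities for a ternary operation:
\begin{align}
[[a,b,c],c,e]&=[[a,b,[b,c,e]],[b,c,e],e],\tag{A1}\\
[a,b,[b,c,e]]&=[a,[a,b,c],[[a,b,c],c,e]].\tag{A2}
\end{align}
They are the braid relation for the two maps that replace $b$ by $[a,b,c]$, and $c$ by $[b,c,e]$, in a quadruple $(a,b,c,e)$.

\begin{definition}[\cite{Nie14}]
The variety $\V^{ch}$ consists of the algebras with ternary operators $W$ and $B$ subject to two requirements. First, the equations
\[d=abcW,\qquad b=cdaW,\qquad a=dcbB,\qquad c=badB\]
are equivalent. Second, (A1) and (A2) hold whenever $a,b,c,e$ are shaded alternately white and black. Here $[a,b,c]$ has the shade of $b$, and means $abcW$ for white $b$ and $abcB$ for black $b$. Shade a diagram in the checkerboard fashion, with the unbounded region white. A {\it coloring} assigns elements of the algebra to the regions so that $d=[a,b,c]$ at every crossing. The algebra $\T^{ch}(L)$ is presented in $\V^{ch}$ by the regions and these relations.
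\end{definition}

The first requirement makes the rule independent of the orientation. Colorings by $X$ are the homomorphisms $\T^{ch}(L)\to X$.

\begin{definition}
For an oriented link $L$, let $-L$ be its reverse, and $L^\dagger$ the mirror image of $-L$. A {\it flip} replaces $L_1\# L_2$ by $L_1\# L_2^\dagger$, or $L_1\sqcup L_2$ by $L_1\sqcup L_2^\dagger$. The connected sum is taken along any chosen pair of components, and $L_1$ may be the unknot. We write $L\sim L'$ if $L$ and $L'$ are related by a finite sequence of flips.
\end{definition}

\begin{theorem}\label{unor}
For unoriented links $L$ and $L'$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\T^{ch}(L)\cong\T^{ch}(L')$;
\item[(b)] $L$ and $L'$ have the same number of colorings by every finite algebra in $\V^{ch}$;
\item[(c)] for some orientations, there is an isomorphism $\pi(L)\to\pi(L')$ taking the set of meridians onto the set of meridians;
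\item[(d)] for some orientations, $L\sim L'$.
\end{enumerate}
\end{theorem}

For knots, the equivalence of (c) and (d) is classical; see \cite{FW,Tsau}. The proof of this theorem, and of the next two, is completed in Section \ref{rigid}.

\section{Oriented case}
\begin{definition}[\cite{Nie17}]
A {\it knot-theoretic ternary quasigroup} (KTQ, or tribracket) is a set with an operation satisfying (A1) and (A2), such that in the equation $d=[a,b,c]$ any three elements determine the fourth. With the three divisions as additional operations, KTQs form a variety. Colorings of oriented diagrams are again defined by $d=[a,b,c]$, and $\K(L)$ is the KTQ presented by the regions and these relations.
\end{definition}

The variety $\V$ of \cite{Nie14} consists of the KTQs satisfying
\begin{equation}\label{sym}
[c,[a,b,c],a]=b.
\end{equation}
Its operator $C$ is the bracket, and its operator $S$ is defined by $dcbS=a$ for $d=[a,b,c]$. Thus, $\T(L)$ is the largest quotient of $\K(L)$ in $\V$. The identity \eqref{sym} says that the coloring rule survives reversing both strands, so $\T(-L)=\T(L)$.

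\begin{theorem}\label{or}
For oriented links $L$ and $L'$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\K(L)\cong\K(L')$;
\item[(b)] $L$ and $L'$ have the same number of colorings by every finite KTQ;
\item[(c)] there is an isomorphism $\pi(L)\to\pi(L')$ taking the set of meridians onto the set of meridians;
\item[(d)] $L\sim L'$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{orV}
For oriented links $L$ and $L'$, each of the following conditions implies the next one:
\begin{enumerate}
\item[(i)] $L\sim L'$ or $L\sim -L'$;
\item[(ii)] $\T(L)\cong\T(L')$;
\item[(iii)] $L$ and $L'$ have the same number of colorings by every finite algebra in $\V$;
\item[(iv)] $L\sim L'$ after reversing some components of $L'$.
\end{enumerate}
If the multivariable Alexander polynomial $\Delta_L$ is nonzero, in particular if $L$ is a knot, then {\rm (i)}, {\rm (ii)}, and {\rm (iii)} are equivalent.
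\end{theorem}

\begin{example}
If $L$ is non-split and prime, then $L\sim L'$ means that $L'$ is $L$ or $L^\dagger$. On the other hand, the granny knot and the square knot differ by a flip. Hence each of the three algebras is the same for these two knots, although their quandles are different \cite{Joy}.
\end{example}

The following construction supplies the algebras that we will need. It is a form of the usual description of left conjugacy closed loops by their translations, and it extends the example $(ab^{-1})c$ for extra loops in \cite{Nie14}.

\begin{lemma}\label{sharp}
Let $\Gamma$ be a group of permutations of a set $X$, and let $Q\subset\Gamma$ be invariant under conjugation. Suppose that for any $a,b\in X$ exactly one element $a/b$ of $Q$ takes $b$ to $a$. Then $[a,b,c]=(a/b)c$ makes $X$ a KTQ. If $Q=Q^{-1}$, then $X$ belongs to $\V$, and also to $\V^{ch}$ with $W=B$. The colorings with a prescribed color of the unbounded region correspond bijectively to the homomorphisms $\pi(L)\to\Gamma$ taking meridians into $Q$.
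\end{lemma}
\begin{proof}
The equation $d=[a,b,c]$ means $a/b=d/c$, so any three elements determine the fourth. If $q=a/b$ and $p=b/c$, then $(a/d,d/c)=(qpq^{-1},q)$. The map $(q,p)\mapsto(qpq^{-1},q)$ satisfies the braid relation, which gives (A1) and (A2). If $Q=Q^{-1}$, then $b/a=(a/b)^{-1}$, and the equation $a/b=d/c$ has all the required symmetries. Given a coloring, label each edge of the diagram by its left color divided by its right color. These labels satisfy the Wirtinger relations, and (W) gives the inverse correspondence.
\end{proof}

For the left translations of a group we get $[a,b,c]=ab^{-1}c$. A group will always be regarded as a ternary algebra in this way.

\section{General ternary algebras and the link group}
In this section we show that every ternary coloring is described by a representation of the link group. The operation $\tri$ below is the derived rack of a solution of the Yang--Baxter equation; see \cite{Sol}, \cite{And} for the version on quivers, and \cite{IT} for its use with biquandles. The additional point for ternary algebras is that this rack always embeds in a group.

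Let $X$ be a KTQ or an algebra in $\V^{ch}$. To treat both cases at once, we take a white and a black copy of $X$, and use them on the regions of the corresponding shade. Let $N(c)$ be the copy that does not contain $c$. For $b\in N(c)$, define a bijection
\[r_{bc}\colon N(b)\to N(c),\qquad r_{bc}(a)=[a,b,c].\]
The identity (A1) says that
\begin{equation}\label{flat}
r_{bc}\,r_{ab}=r_{dc}\,r_{ad}\quad\text{whenever } d=[a,b,c].
\end{equation}
For $b,d\in N(c)$, put $d\tri_c b=[a,d,c]$, where $a$ is the solution of $[a,b,c]=d$. The map $b\mapsto d\tri_c b$ is a bijection, since $d\tri_c b$ determines $a$, and $a$ determines $b$.

\begin{lemma}\label{iso}
The map $r_{ce}$ is an isomorphism $(N(c),\tri_c)\to(N(e),\tri_e)$.
\end{lemma}
\begin{proof}
Let $d=[a,b,c]$, $b_1=[b,c,e]$, $d_1=[d,c,e]$, and $a_1=[a,b,b_1]$. By (A1), $[a_1,b_1,e]=d_1$, and by (A2), $a_1=[a,d,d_1]$. Applying (A1) to $(a,d,c,e)$, we get
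\[r_{ce}(d\tri_c b)=[[a,d,c],c,e]=[a_1,d_1,e]=d_1\tri_e b_1.\qedhere\]
\end{proof}

Fix a white element $o$, and write $\tri$ for $\tri_o$. Let $\Gamma(X,o)$ be the group with generators $g_q$, for $q\in N(o)$, and relations $g_qg_pg_q^{-1}=g_{q\tri p}$. The set $Q(X,o)$ of its generators is invariant under conjugation. A homomorphism $\varphi\colon X\to Y$ induces $\Gamma(X,o)\to\Gamma(Y,\varphi o)$ by $g_q\mapsto g_{\varphi q}$.

\begin{theorem}\label{group}
The colorings by $X$ in which the unbounded region has color $o$ correspond bijectively to the homomorphisms $\pi(L)\to\Gamma(X,o)$ taking meridians into $Q(X,o)$. The bijection is natural in $(X,o)$.
\end{theorem}
\begin{proof}
A {\it frame} is a pair $(c,F)$, where $F\colon(N(c),\tri_c)\to(N(o),\tri)$ is an isomorphism. For $q\in N(o)$, set
\[g_q(c,F)=(b,Fr_{bc}),\qquad\text{where } b=F^{-1}(q).\]
This is a frame by Lemma \ref{iso}. A preimage of a frame $(b,F')$ must have the form $(c,F'r_{bc}^{-1})$ with $[F'^{-1}(q),b,c]=b$. This equation has exactly one solution $c$, so $g_q$ permutes the frames.

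Let $b=F^{-1}(p)$, $d=F^{-1}(q)$, and $[a,b,c]=d$. Then $Fr_{bc}(a)=q$ and $Fr_{dc}(a)=q\tri p$. Therefore
\begin{equation}\label{square}
\begin{aligned}
g_p(c,F)&=(b,Fr_{bc}), & g_qg_p(c,F)&=(a,Fr_{bc}r_{ab}),\\
g_q(c,F)&=(d,Fr_{dc}), & g_{q\tri p}\,g_q(c,F)&=(a,Fr_{dc}r_{ad}).
\end{aligned}
\end{equation}
By \eqref{flat}, we have defined an action of $\Gamma(X,o)$. The first coordinate of $g_q(o,\mathrm{id})$ is $q$, so the elements $g_q$ are pairwise distinct.

Given a homomorphism $\rho$ as in the statement, use (W) to label the regions by frames, starting with $(o,\mathrm{id})$. By \eqref{square}, the first coordinates form a coloring. If an edge with Wirtinger generator $\mu$ has the frames $(x,F_1)$ on its left and $(y,F_2)$ on its right, then
\begin{equation}\label{edge}
F_1=F_2\,r_{xy},\qquad \rho(\mu)=g_{F_2(x)}.
\end{equation}
Hence the coloring determines $\rho$.

Conversely, take any coloring with the unbounded region colored $o$. By \eqref{flat}, the first formula in \eqref{edge} has trivial monodromy around each crossing. It therefore defines frames on all regions, starting with $(o,\mathrm{id})$. Label each edge by $F_2(x)$. At a crossing with the frame $(c,F)$, the two edges of the over-strand get $F(d)$, and those of the under-strand get $F(b)$ and $F(d)\tri F(b)$. So the second formula in \eqref{edge} defines a homomorphism, which gives back the coloring.

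Finally, the maps $F$ in this construction are composites of the maps $r_{xy}^{\pm1}$. These commute with homomorphisms of algebras, which proves naturality.
\end{proof}

\begin{corollary}\label{upper}
If an isomorphism $\pi(L)\to\pi(L')$ takes the set of meridians onto the set of meridians, then $\K(L)\cong\K(L')$, $\T(L)\cong\T(L')$, and $\T^{ch}(L)\cong\T^{ch}(L')$.
\end{corollary}
\begin{proof}
In each of the three varieties, Theorem \ref{group} gives a natural bijection between the colorings of $L$ and those of $L'$. By the Yoneda lemma, the algebras representing these colorings are isomorphic.
\end{proof}

\section{Search for meridians using finite ternary algebras}
We begin with two preliminary lemmas. The first is a standard counting argument; see \cite{DFPR} for groups and \cite{Dar} for general algebras.

\begin{lemma}\label{count}
Let $\mathcal A$ and $\mathcal A'$ be finitely generated algebras in a variety with finitely many operations. If $|\Hom(\mathcal A,X)|=|\Hom(\mathcal A',X)|$ for all finite $X$ in the variety, then there are bijections $\Hom(\mathcal A',X)\to\Hom(\mathcal A,X)$ natural in finite $X$.
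\end{lemma}
\begin{proof}
By induction on $|X|$, the numbers of surjections are also equal. Let $\mathcal A_n$ be the quotient of $\mathcal A$ by the intersection of the finitely many congruences of index at most $n$. It is a quotient of $\mathcal A'$, and it embeds in a product of algebras with at most $n$ elements. So it is a quotient of $\mathcal A'_n$, and by symmetry $\mathcal A_n\cong\mathcal A'_n$. By compactness, these isomorphisms can be chosen compatibly for all $n$.
\end{proof}

Write $L$ as a split union of $r$ unknots and of nontrivial non-split links $L_1,\ldots,L_s$. Then $\pi=\pi(L)$ is the free product of the groups $\pi_j=\pi(L_j)$ and a free group of rank $r$. We call the meridians of the $L_j$ {\it essential}. For a finite $\mathbb F_3\pi$-module $V$, let $z(V)$ be the dimension of the space $Z^1(\pi,V)$ of crossed homomorphisms.

We will use two properties of the group of a finite cover of $E(L_j)$. It is good in the sense of Serre, so every class in $H^2(-;\mathbb F_3)$ vanishes in some finite cover \cite{AFW,WZ10}. Also, its abelian subgroups are separable \cite{Ham}.

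\begin{lemma}\label{twist}
Let $\psi\colon\pi\to\{\pm1\}$ be a homomorphism such that $z(V\otimes\psi)=z(V)$ for all $V$. Then $\psi$ is trivial on every $\pi_j$.
\end{lemma}
\begin{proof}
Put $k=\mathbb F_3$. The manifold $E(L_j)$ is aspherical and has incompressible boundary. Let $E_1$ be its cover corresponding to $\pi_j\cap\ker\psi$. By goodness, some finite cover $E_2\to E_1$ induces zero on $H_2(-;k)$. By separability, some finite cover $E_3\to E_2$ induces zero on the first $k$-homology of the boundary. The exact sequences of the pairs show that
\[H_2(E_3,\partial E_3;k)\to H_2(E_1,\partial E_1;k)\]
is zero. Choose a finite quotient $G$ of $\pi$ through which $\psi$ factors, and whose kernel meets each $\pi_j$ inside the group of the corresponding $E_3$.

Let $J$ be the augmentation ideal of $kG$, and let $\eta\in\{1,\psi\}$. The map $kG\to k_\eta$, $g\mapsto\eta(g)$, is onto, and its kernel is isomorphic to $J\otimes\eta$. As a $\pi_j$-module, $kG$ is a sum of copies of $kG_j$, where $G_j$ is the image of $\pi_j$. On each copy, our map factors through the projection $kG_j\to k[\pi_j/\pi_1(E_1)]$. By Poincar\'e--Lefschetz duality, the map that this projection induces on $H^1(\pi_j,-)$ is the map on $H_2(-,\partial;k)$ induced by a covering of $E_1$ that factors through $E_3$. So it is zero.

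It follows that the image of $Z^1(\pi_j,kG)$ in $Z^1(\pi_j,k_\eta)$ is exactly the space of coboundaries. This space has dimension $0$ if $\eta$ is trivial on $\pi_j$, and $1$ otherwise. Thus $\dim Z^1(\pi_j,J)-\dim Z^1(\pi_j,J\otimes\psi)$ equals $1$ if $\psi$ is nontrivial on $\pi_j$, and $0$ otherwise. Crossed homomorphisms on a free product are chosen independently on the factors, and the free factor contributes $r\dim J$ in both cases. Hence $z(J)-z(J\otimes\psi)$ is the number of the groups $\pi_j$ on which $\psi$ is nontrivial.
\end{proof}

Let $\hp$ and $\hp'$ be the profinite completions of $\pi$ and $\pi'=\pi(L')$.

\begin{theorem}\label{meridians}
Suppose that oriented links $L$ and $L'$ have the same numbers of colorings by all finite algebras in one of the three varieties. Then there is a continuous isomorphism $\Phi\colon\hp\to\hp'$ taking every essential meridian to a conjugate of a meridian, or of the inverse of a meridian. For the variety of KTQs, no inverses occur.
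\end{theorem}
\begin{proof}
Lemma \ref{count} gives natural bijections between the colorings of $L'$ and of $L$. The colorings of $L$ by a finite group $G$ form the set $G\times\Hom(\pi,G)$, by Lemma \ref{sharp}. Right translations are automorphisms of the ternary algebra $G$, and their orbits on this set are the subsets $G\times\{\rho\}$. We therefore obtain bijections $\Hom(\pi',G)\to\Hom(\pi,G)$, natural in $G$. They are given by $\rho'\mapsto\rho'\Phi$ for a continuous isomorphism $\Phi\colon\hp\to\hp'$.

Fix a finite quotient $\rho'\colon\hp'\to G$, and put $\rho=\rho'\Phi$. Let $f\colon G\to\{\pm1\}$ be a function constant on conjugacy classes. For the varieties $\V$ and $\V^{ch}$, we also require $f(g^{-1})=f(g)$. The first homology of a link exterior is free on the meridians, so there are characters $\chi$ of $\pi$ and $\chi'$ of $\pi'$ given on meridians by
\[\chi(\mu)=f(\rho(\mu)),\qquad \chi'(\mu')=f(\rho'(\mu')).\]

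For a nonzero finite $\mathbb F_3G$-module $V$, the group $\Gamma=V\rtimes(G\times\{\pm1\})$ acts on $X=G\times V$ by
\[(v,g,\varepsilon)(x,w)=(gx,\ \varepsilon gw+v).\]
The set $Q=\{(v,g,f(g))\}$ satisfies the hypotheses of Lemma \ref{sharp}, and $Q=Q^{-1}$ if $f(g^{-1})=f(g)$. So $X$ belongs to our variety, and the projection $X\to G$ is a homomorphism. A coloring of $L$ by $G$ that corresponds to $\rho$ has exactly $|V|\cdot|Z^1(\pi,V\otimes\chi)|$ lifts to $X$. The same formula holds for $L'$, and by naturality the two numbers are equal. Crossed homomorphisms into finite modules depend only on the profinite completion, so
\[z(V\otimes\chi)=z(V\otimes\chi'\Phi).\]

Replacing $G$ by a larger finite quotient, and $f$ by its pullback, does not change $\chi$ or $\chi'$. Hence this equality holds for all finite $\mathbb F_3\pi$-modules $V$. By Lemma \ref{twist}, $\chi$ and $\chi'\Phi$ agree on every $\pi_j$.

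Now let $\mu$ be an essential meridian. Take $f=-1$ on the conjugacy class of $\rho(\mu)$, and also on its inverse for $\V$ and $\V^{ch}$. Take $f=1$ elsewhere. Then $\chi'(\Phi\mu)=\chi(\mu)=-1$, so $\chi'(\mu')=-1$ for some meridian $\mu'$ of $L'$. This means that $\rho'(\Phi\mu)$ is conjugate to $\rho'(\mu')^{\pm1}$, with the sign $+$ in the case of KTQs. There are finitely many components and signs, so one choice works for all finite quotients. Compactness gives conjugacy in $\hp'$.
\end{proof}

The variety $\V$ can still compare the orientations of different components.

\begin{lemma}\label{signs}
For the variety $\V$, if $\Delta_L\neq0$, then in the preceding proof either no inverses occur, or they occur for all components.
\end{lemma}
\begin{proof}
We may assume that $L$ has $n\geq2$ components. Since $\Delta_L\ne0$, the link is non-split and all its meridians $\mu_1,\ldots,\mu_n$ are essential. By abelianizing, we can number the components of $L'$ so that $\Phi(\mu_i)$ is conjugate to $(\mu_i')^{\varepsilon_i}$, where $\varepsilon_i=\pm1$. The Alexander matrix of $L$ has corank one. Choose a finite prime field $k$, and values $t_1,\ldots,t_n\in k^\times$ of the variables, for which it still has corank one. Then $\dim Z^1(\pi,k_t)=1$, where $\mu_i$ acts on $k_t$ by $t_i$.

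Represent $Z=\Z/(2n+1)$ by the integers from $-n$ to $n$, so that each element has the sign $+$, $-$, or $0$. Put $t_0=1$ and $t_{-i}=t_i^{-1}$. On $Z\times k$, consider the brackets
\[[(i,x),(j,y),(l,w)]=(i-j+l,\ x+\tau(w-y)).\]
The choice $\tau=t_{i-j}$ gives an algebra $Y\in\V$, by Lemma \ref{sharp} applied to the maps $(l,w)\mapsto(l+u,t_uw+v)$. Let $X$ be given by $\tau=t_{i-j}$ when $i-j$ and $j-l$ have the same sign, and by $\tau=1$ otherwise.

We check that $X\in\V$. It is a ternary quasigroup, because three of the $Z$-coordinates determine the fourth one and $\tau$. The bracket commutes with translations, so (A1) and (A2) amount to the braid relation for the map $(a-b,b-c)\mapsto(a-d,d-c)$. This map always interchanges the $Z$-coordinates. It agrees with the corresponding map of $Y$ when their signs are equal, and it is the transposition otherwise. The braid relation on three equal signs therefore follows from that of $Y$. On any other triple, one entry only undergoes transpositions, and the relation is immediate. Replacing $(a,b,c,d)$ by $(c,d,a,b)$ negates both signs, so \eqref{sym} follows from the same identity in $Y$ and in the group $Z\times k$.

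Take a coloring of $L'$ by $Z$ with $\mu'_i\mapsto\varepsilon_i i$. It corresponds to a coloring of $L$ with $\mu_i\mapsto i$. Their lifts to $X$ form vector spaces over $k$, which have the same dimension by naturality. For $L$ all signs are positive, so the lifts to $X$ and to $Y$ coincide, and the dimension is $1+\dim Z^1(\pi,k_t)=2$.

Suppose that both signs $\varepsilon_i$ occur, and divide $L'$ accordingly into sublinks $L'_+$ and $L'_-$. Each of the two subdiagrams has a space of lifts of dimension at least $2$. Such a lift is a $k$-valued function on the regions of the subdiagram, and hence on the regions of the whole diagram. It satisfies all the crossing equations, because $\tau=1$ at the mixed crossings. The two spaces have only the constant functions in common. So the dimension for $L'$ is at least $3$, a contradiction.
\end{proof}

\section{Links with the same finite quotients}\label{rigid}
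We now pass from $\Phi$ to the links. As in \cite{BS}, the plan is to realize $\Phi$ on the JSJ pieces and to glue. The scalars attached to Seifert pieces go back to Wilkes \cite{Wil18}; see also \cite{Xu24}.

Let $L$ be non-split, and different from the unknot and the Hopf link. The JSJ tori cut $E(L)$ into pieces $E_v$, arranged in a tree, and adjacent Seifert pieces have different fibers on their common torus. Since $E_v\subset\mathbb S^3$, the group $H_1(E_v)$ is free abelian, of rank equal to the number of boundary tori. The base of a Seifert piece is planar, because $\mathbb S^3$ contains no Klein bottle or nonseparating torus. The fiber $h$ is nonzero in $H_1(E_v)$. The torsion of $H_1(E_v)/h$ is cyclic, and it is the sum of the cyclic groups of the cone orders. So these orders are pairwise coprime, and the base orbifold has negative Euler characteristic.

Put $R=\widehat\Z$. The completion $\hp_v$ of the group of $E_v$ embeds in $\hp$, and the closure $\overline T$ of the group of a boundary torus $T$ of $E_v$ is $H_1(T;R)$ \cite{WZ10,Ham}. Let $Z_v\subset\hp_v$ be the closure of the fiber subgroup, with $Z_v=1$ for a hyperbolic piece. We recall four results.
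\begin{enumerate}
\item[(P1)] For arbitrary links, an isomorphism $\Phi\colon\hp\to\hp'$ preserves the numbers $r$ and $s$, and after renumbering it takes each $\hp_j$ to a conjugate of $\hp_j'$. This is \cite[Theorem 6.22]{Wil19}, applied to the connected sum of the $E(L_j)$ and $r$ copies of $\mathbb S^1\times\mathbb S^2$.
\item[(P2)] For links as in the preceding paragraphs, $\Phi$ induces an isomorphism $v\mapsto v'$, $T\mapsto T'$ of the JSJ trees, preserving the hyperbolic or Seifert type. After conjugations, $\Phi$ restricts to isomorphisms $\Phi_v\colon\hp_v\to\hp_{v'}$ and $\Phi_T\colon\overline T\to\overline{T'}$. For a JSJ torus $T\subset\partial E_v$, the restriction of $\Phi_v$ equals $\Phi_T$ up to conjugation in $\hp_{v'}$ \cite{WZ19,WilJSJ,Xu24}.
\item[(P3)] If $T_1,T_2$ are boundary tori of $E_v$ and $g\in\hp_v$, then $\overline{T_1}\cap g\overline{T_2}g^{-1}=Z_v$, unless $T_1=T_2$ and $g\in\overline{T_1}$. This is the profinite malnormality of the cusp subgroups, and of the boundary subgroups of the base orbifold \cite[Sections 3 and 4]{WZ17}.
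\item[(P4)] Every isomorphism between the profinite completions of the groups of two cusped orientable hyperbolic 3-manifolds of finite volume is induced, up to conjugation, by a homeomorphism. This is \cite[Proposition 16.3]{Xu26} together with Mostow--Prasad rigidity.
\end{enumerate}

By (P3), $Z_v$ is the center of $\hp_v$. We will also use the action of $\hp$ on the profinite Bass--Serre tree of the JSJ decomposition.

\begin{lemma}\label{central}
Let $T\subset\partial E_v\cap\partial E(L)$ be a torus, and let $x\in\overline T\setminus Z_v$. Then $x$ fixes exactly one vertex of the profinite tree, and its centralizer in $\hp$ is $\overline T$.
\end{lemma}
\begin{proof}
The fixed points of $x$ form a subtree. If it is larger than the vertex with stabilizer $\hp_v$, then it contains an edge at this vertex \cite[Chapters 2 and 4]{Rib}. In that case $x$ is conjugate in $\hp_v$ into the closure of a JSJ torus, contrary to (P3). So the centralizer of $x$ lies in $\hp_v$, and by (P3) it is $\overline T$.
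\end{proof}

\begin{definition}
Let $P$ and $P'$ be oriented non-split links other than the unknot and the Hopf link. A {\it matching} consists of bijections $v\mapsto v'$ of their JSJ pieces and $T\mapsto T'$ of all their JSJ and boundary tori, preserving types and incidence, together with isomorphisms $\Phi_v$ and $\Phi_T$. We require that $\Phi_v$ restrict to $\Phi_T$, up to conjugation, for every $T\subset\partial E_v$. For $T\subset\partial E(P)$, we require that $\Phi_T$ take the meridian to the meridian.
\end{definition}

\begin{lemma}\label{match}
If there is a matching, then $P'$ is $P$ or $P^\dagger$, with the components corresponding as their boundary tori do.
\end{lemma}
\begin{proof}
{\it Step 1.} Each torus $T$ cuts $\mathbb S^3$ into two parts. The kernels of the maps from $H_1(T)$ to the homology of these parts are generated by classes $m$ and $\ell$, which form a basis. By the Mayer--Vietoris sequence, the homology of each part is obtained from that of its pieces and tori by making the incidence identifications and killing meridians. So the matching induces isomorphisms of these groups over $R$, and
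\[\Phi_T(m)=\alpha m',\qquad \Phi_T(\ell)=\beta\ell',\qquad \alpha,\beta\in R^\times.\]
We call the unordered pair $\{\alpha,\beta\}$ in $R^\times/\{\pm1\}$ the {\it type} of $T$. A torus in $\partial E(P)$ has a type of the form $\{1,\delta\}$.

If $E_v$ is hyperbolic, then (P4) gives a homeomorphism $f_v\colon E_v\to E_{v'}$. By (P3), it takes each boundary torus $T$ to $T'$ and induces $\Phi_T$. So these tori have the type $\{1,1\}$.

{\it Step 2.} Let $E_v$ be a Seifert piece. Since $\Phi_v$ preserves the center, $\Phi_v(h)=h'^{\lambda_v}$ with $\lambda_v\in R^\times$. Let $e_T$ be a section on $T\subset\partial E_v$, oriented as the boundary of the base. Modulo the fiber, $\Phi_T(e_T)=\kappa_Te_{T'}$ for a unit $\kappa_T$. In the homology of the base modulo torsion, all relations among the $e_T$ are multiples of $\sum e_T=0$. Hence all $\kappa_T$ have a common value $\kappa_v$. Comparing determinants gives $\alpha\beta=\pm\lambda_v\kappa_v$ on each $T$.

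Write $h=xm+y\ell$ and $h'=x'm'+y'\ell'$, with integer coefficients. Then $\alpha x=\lambda_vx'$. If $x\neq0$, the equality $xR=x'R$ gives $x'=\pm x$, and so $\alpha=\pm\lambda_v$ and $\beta=\pm\kappa_v$. Similarly, $y\neq0$ gives $\beta=\pm\lambda_v$ and $\alpha=\pm\kappa_v$. Thus every boundary torus of $E_v$ has the type $\{\lambda_v,\kappa_v\}$, and its two entries are equal if $xy\neq0$ on some torus.

{\it Step 3.} Since $E(P)$ is connected, all tori have the same type $\{1,\delta\}$. We claim that it is $\{1,1\}$. By Steps 1 and 2, we may assume that all pieces are Seifert, and that $xy=0$ on all their boundary tori.

For $T\subset\partial E_v$, let $m_T$ be the basis class that bounds on the side away from $E_v$. The classes $m_T$ form a basis of $H_1(E_v)$, and the coefficient of $m_T$ in $h$ is the number $x$ computed on $T$. Since $h\neq0$, we have $h=\pm m_T$ for exactly one torus, which we call {\it special} for $E_v$. In particular, $H_1(E_v)/h$ is torsion-free. So there are no cone points, and $E_v$ has at least three boundary tori. Adjacent pieces have different fibers, so a JSJ torus is special for both of its pieces or for neither. By Step 2, a special torus in $\partial E(P)$ forces $\lambda_v=\pm1$, and a non-special one forces $\kappa_v=\pm1$.

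Call a piece a leaf if it has at most one JSJ torus. A leaf has at least two tori in $\partial E(P)$, so it has $\kappa_v=\pm1$. If its special torus lies in $\partial E(P)$, the claim follows. Otherwise the JSJ torus of every leaf is special. Root the tree, take a vertex $v$ farthest from the root, and let $w$ be its parent. All children of $w$ are leaves, and $E_w$ has only one special torus, so $v$ is the only child. Thus $E_w$ has at most two JSJ tori, and hence a non-special torus in $\partial E(P)$. So $\kappa_w=\pm1$. On the common torus, the fibers of $E_v$ and $E_w$ are the two basis classes, which gives $\lambda_v=\pm\kappa_w=\pm1$. This proves the claim. All the maps $\Phi_T$ are therefore defined over $\Z$.

{\it Step 4.} Let $E_v$ be a Seifert piece. After changing the orientations of the fiber and the base of $E_{v'}$, we have $\lambda_v=\kappa_v=1$, and we may take $e_{T'}=\Phi_T(e_T)$. The group $\hp_v/Z_v$ is a free profinite product of cyclic groups, and its finite subgroups are conjugate into the factors \cite{Rib}. So the cone orders $p_i$ are the same for both pieces.

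Let $b$ and $(p_i,q_i)$, with $0<q_i<p_i$, be the Seifert invariants relative to the sections $e_T$. With suitable sign conventions and $N=\prod p_i$, we have
\[N\sum_T e_T=N\Big(b+\sum_i q_i/p_i\Big)h\quad\text{in } H_1(E_v).\]
The map $\Phi_v$ preserves this relation, so the number $b+\sum q_i/p_i$ is the same for both pieces. As the $p_i$ are pairwise coprime, it determines $b$ and all the $q_i$. The classification of Seifert fibrations gives a homeomorphism $f_v\colon E_v\to E_{v'}$ inducing $\Phi_T$ on every boundary torus.

On each JSJ torus, the two maps $f_v$ agree on homology, so they are isotopic. We glue them to a homeomorphism $E(P)\to E(P')$. It preserves the oriented meridians, and extends to $\mathbb S^3$. The extension preserves the orientations of all components if it preserves that of $\mathbb S^3$, and reverses all of them otherwise.
\end{proof}

\begin{theorem}\label{rigidity}
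Let $L$ and $L'$ be oriented links. If a continuous isomorphism $\Phi\colon\hp\to\hp'$ takes every essential meridian to a conjugate of a meridian, then $L\sim L'$.
\end{theorem}
\begin{proof}
By (P1), a conjugate of $\Phi$ takes $\hp_j$ onto $\hp'_j$. Applying the retraction $\hp'\to\hp'_j$, we see that the hypothesis holds for $L_j$ and $L'_j$. So we may assume that both links are nontrivial and non-split. Abelianization shows that $\Phi$ gives a bijection of components, so $\Phi^{-1}$ also satisfies the hypothesis. If one group is abelian, then both links are Hopf links, and the two oriented Hopf links are exchanged by $\dagger$. Otherwise we apply (P2).

Call a component {\it central} if its meridian $\mu$ is the fiber of the piece containing its boundary torus, and call such a piece {\it composing}. The meridians are independent in homology, so a piece has at most one central component. The centralizer of $\mu$ is nonabelian for a central component, and it is abelian for any other component, by Lemma \ref{central}. Hence $\Phi$ preserves centrality.

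Let $T\subset\partial E_v$ be the torus of a non-central component. Its meridian $\mu$, and the corresponding meridian $\mu'$, each fix a unique vertex of the profinite tree. So the torus $T'$ of $\mu'$ lies in $E_{v'}$, and $\Phi_v(\mu)$ is conjugate to $\mu'$ in $\hp_{v'}$. Passing to centralizers gives $\Phi_T\colon\overline T\to\overline{T'}$ with $\Phi_T(\mu)=\mu'$.

The pieces $E_v$ and $E_{v'}$ have the same first Betti number, and so the same number of boundary tori. We have matched all these tori except those of the central components. It follows that composing pieces correspond to composing pieces. For such a piece, $\Phi_v$ takes the central meridian to a unit power of the central meridian of $E_{v'}$. Abelianizing $\hp'$ shows that the exponent is $1$.

Let $E_v$ be a composing piece with central component $K$. The union of $E_v$ and the tubular neighborhood of $K$ lies in $\mathbb S^3$, so its homology $H_1(E_v)/h$ is torsion-free. Thus $E_v$ is the product of a planar surface and a circle. Take disjoint vertical annuli, with both ends on the torus of $K$, that cut off collars of the other boundary tori. Meridian disks of $K$ close them up to spheres meeting $L$ in two points. These spheres express $L$ as a connected sum along $K$, with one summand for each of the other tori $T$. The exterior of this summand is the collar together with everything beyond $T$, and the fiber is its meridian on $T$.

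Doing this for all composing pieces, we express $L$ as a connected sum of links $P_1,\ldots,P_m$, in the pattern of a tree. A summand is a Hopf link if it comes from a torus that joins two composing pieces, or from the torus of a non-central component in a composing piece. The exterior of any other summand is a maximal connected union of non-composing pieces. The link $L'$ is a connected sum of links $P'_1,\ldots,P'_m$ in the same pattern. For the summands other than Hopf links, the maps $\Phi_v$ and $\Phi_T$ form a matching. By Lemma \ref{match}, each $P'_i$ is $P_i$ or $P_i^\dagger$, compatibly with the pattern. To change a single $P_i$, flip the whole link, and then flip back each branch attached to $P_i$. Hence $L\sim L'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{unor}, \ref{or}, and \ref{orV}]
A reflection induces an isomorphism $\pi(L)\to\pi(L^\dagger)$ preserving meridians. The group of a split union is a free product, and the group of a connected sum is a free product amalgamated along a meridian. So (d) implies (c) in the first two theorems. By Corollary \ref{upper}, (c) implies (a), and clearly (a) implies (b). Theorems \ref{meridians} and \ref{rigidity} show that (b) implies (d). Here, in the unoriented case, we first reverse some components of $L'$ to remove the inverses. This is possible because distinct essential components correspond to distinct components, by abelianization.

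The same arguments, with $\T(-L)=\T(L)$, prove the three implications in Theorem \ref{orV}. If $\Delta_L\neq0$ and (iii) holds, then Lemma \ref{signs} lets us apply Theorem \ref{rigidity} to $L'$ or to $-L'$, which gives (i).
\end{proof}

\begin{remark}
If the ternary algebras are isomorphic, the natural bijections in the proof of Theorem \ref{meridians} exist for infinite groups too. Then $\Phi$ is the completion of an isomorphism $\pi\to\pi'$, and Johannson's theorem \cite{Joh} provides the homeomorphisms of the hyperbolic pieces. So (P4) is needed only when we start from the numbers of colorings.
\end{remark}

Lemma \ref{match} also settles the conjecture on quandles mentioned in the introduction. The case of knots follows from \cite{BS} and \cite{Dar}.

\begin{corollary}
Two oriented links have the same number of colorings by every finite quandle if and only if they differ by replacing split components $P$ with $P^\dagger$.
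\end{corollary}
\begin{proof}
Such replacements preserve the fundamental quandle. Conversely, by the main theorem of \cite{Dar}, equal numbers of colorings give an isomorphism $\Phi\colon\hp\to\hp'$ taking the closed peripheral subgroups, with their meridians, to conjugates of those of $L'$. As in Theorem \ref{rigidity}, we reduce to non-split links other than the unknot and the Hopf link. By Lemma \ref{central}, each closed peripheral subgroup fixes exactly one vertex of the profinite tree. So (P2) extends to a matching of the whole exteriors, and Lemma \ref{match} applies.
\end{proof}

\section{Concluding remarks}
Ternary colorings lose information at one identifiable point: the rack of a ternary algebra embeds in a group. This parallels Ryder's theorem \cite{Ryd} that the quandle of a nontrivial knot embeds in its group exactly when the knot is prime. Any invariant that separates a link from its flips must therefore use more than the abstract algebra, for example the homology class of a coloring from \cite{Nie17}. One case of the classification remains unsettled. For a non-split link with $\Delta_L=0$, we do not know whether $\T(L)$ determines the relative orientations of the components, up to flips.

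\end{document}
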